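\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\col}{\mathsf{col}}
\newcommand{\len}[1]{\lVert #1\rVert}

\title{Sparse graphs with short induced paths,\\ by a short induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2023 Defrain and Raymond refuted a conjecture of Esperet, Lemoine, and Maffray by exhibiting 2-degenerate graphs that contain a path of order $n$ while their induced paths have order $O((\log\log n)^2)$.

We give a short and self-contained proof of their theorem, for every $n$ and with an explicit constant. The graphs are generated from a 6-cycle by two operations, and induced paths are bounded by an induction that only keeps track of their endpoints. The same recursion gives a linear bound on the coloring numbers.

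\medskip\noindent\textbf{Keywords:} induced paths, degeneracy, coloring numbers.
\end{abstract}

\section{Introduction}

All logarithms are taken in base 2. A graph is \emph{$k$-degenerate} if each of its non-empty subgraphs has minimum degree at most $k$. Equivalently, its vertices can be ordered so that each has at most $k$ earlier neighbors.

Galvin, Rival, and Sands~\cite{GRS} showed that once a biclique is forbidden as a subgraph, a long path forces a long induced path; see~\cite{HMST} for a recent quantitative version. For degenerate graphs, Ne\v{s}et\v{r}il and Ossona de Mendez obtained the following bound.

\begin{theorem}[\cite{NO}]\label{th:lower}
Every $k$-degenerate graph containing a path of order $n$ contains an induced path of order at least $\log\log n/\log(k+1)$.
\end{theorem}

They asked for the best function $f_k(n)$ that can replace this bound~\cite[Problem~6.1]{NO}. Esperet, Lemoine, and Maffray~\cite{ELM} conjectured that $f_k(n)\geq(\log n)^{c}$ for some $c=c(k)>0$. Bounds of this form do hold for planar graphs~\cite{ELM} and for graphs excluding a topological minor~\cite{HR}. However, Defrain and Raymond showed that the conjecture already fails for $k=2$.

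\begin{theorem}[\cite{DR}]\label{th:dr}
For some constant $c$ and infinitely many $n$, there exists a 2-degenerate graph with a path of order $n$ whose induced paths all have order at most $c(\log\log n)^2$.
\end{theorem}

Their graphs are blow-ups of binary trees, with extra edges called \emph{ribs} placed according to a system of nested intervals. The analysis assigns ranks to the nodes that send ribs, cuts an induced path at certain special nodes, and establishes monotonicity properties of depth and rank along the pieces. We know of two later proofs. Duron, Esperet, and Raymond~\cite[Section~4]{DER} modified the construction so that it also avoids certain ordered patterns. Cou\"etoux, Defrain, and Raymond~\cite{CDR} improved the bound to $O(\log\log n\cdot\log\log\log n)$ with a considerably more elaborate construction and analysis.

In this paper we give a short proof of Theorem~\ref{th:dr}, in the following form.

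\begin{restatable}{theorem}{mainthm}\label{th:main}
For every integer $n\geq2$ there is a 2-degenerate graph on $n$ vertices that has a Hamiltonian path and whose induced paths have order at most $20\lceil\log\log n\rceil^2+5$.
\end{restatable}

In particular Theorem~\ref{th:dr} holds with $c=85$ for all $n\geq4$. Defrain and Raymond also proved that their graphs have $r$-coloring number at most $2r+8$. This property survives the simplification.

\begin{restatable}{theorem}{colthm}\label{th:col}
The graphs of Theorem~\ref{th:main} can be chosen to have $r$-coloring number at most $r+8$ for every integer $r\geq1$.
\end{restatable}

Our graphs are a pared-down recursive version of those of~\cite{DR}, and two ideas come from that paper: doubling the depth at each step, and joining the two ends of a root edge by four ribs to each branch at the bottom. Growing a graph along the edges of a Hamiltonian cycle is an older device, see~\cite{AV,ELM}. Our contribution is the analysis. We give each vertex one of two weights and bound the length of a path by the sum of the weights of its endpoints. Such a bound passes directly through the recursion, so that intervals, ranks, special nodes and monotonicity are no longer needed. The proofs use none of the results cited above.

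\paragraph{Organization of the paper.}
Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:cons} defines the graphs. Their elementary properties are checked in Section~\ref{sec:prop}, and Theorem~\ref{th:main} is proved in Section~\ref{sec:short}. Section~\ref{sec:col} deals with Theorem~\ref{th:col}, and Section~\ref{sec:disc} contains closing remarks.

\section{Preliminaries}\label{sec:prel}

\paragraph{Paths.}
The \emph{order} of a path $Q$ is its number of vertices, and its \emph{length} $\len{Q}$ is its number of edges, possibly zero. The subpath of $Q$ between two vertices $u$ and $v$ is denoted by $uQv$.

\begin{remark}\label{rem:clique}
Let $F$ be an induced subgraph of a graph $G$ such that the neighborhood of each component of $G-V(F)$ is a clique. Then every induced path of $G$ with both endpoints in $F$ lies in $F$.
\end{remark}

Indeed, if a path leaves $F$, then the vertex where it leaves and the vertex where it next returns are joined by a chord.

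\section{The construction}\label{sec:cons}

We define graphs $G_0,H_0,G_1,H_1,\dots$ in this order. Each comes with a set of pairwise disjoint \emph{marked} edges. One of them is the \emph{root edge} and the others are the \emph{leaf edges}. Their endpoints are the \emph{root vertices} and the \emph{leaf vertices}, respectively, and vertices of both kinds are called \emph{terminals}.

The graph $G_0$ is the 6-cycle with a perfect matching marked. It thus has one root edge and two leaf edges.

\paragraph{Gluing.}
To build $H_\ell$, start from a copy $U$ of $G_\ell$, the \emph{upper copy}. For each leaf edge $e$ of $U$, take a new copy of $G_\ell$, called a \emph{lower copy}, and identify its root edge with $e$. The root edge of $H_\ell$ is that of $U$, and its leaf edges are those of the lower copies.

\paragraph{Ears.}
Let $ab$ be the root edge of $H_\ell$. To build $G_{\ell+1}$, add to $H_\ell$, for each leaf edge $xy$, a path $z_1z_2z_3z_4z_5$ on new vertices, called an \emph{ear}, and the six edges
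\[
xz_1,\quad yz_5,\qquad az_1,\quad az_5,\qquad bz_2,\quad bz_4.
\]
The root edge of $G_{\ell+1}$ is $ab$, and its leaf edges are the edges $z_2z_3$ of the ears. See Figure~\ref{fig:ear}. By the ears of $G_{\ell+1}$ we always mean those added at this last step.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,v/.style={circle,fill,inner sep=1.8pt}]
\node[v,label=left:$x$] (x) at (0,0) {};
\node[v,label=right:$y$] (y) at (6,0) {};
\foreach \i in {1,...,5} {\node[v,label=below:$z_{\i}$] (z\i) at (\i,0) {};}
\node[v,label=above:$a$] (a) at (3,2) {};
\node[v,label=right:$b$] (b) at (3,1) {};
\draw (x)--(z1)--(z2)--(z3)--(z4)--(z5)--(y);
\draw (x) to[bend right=40] (y);
\draw (z1)--(a)--(z5) (z2)--(b)--(z4);
\draw[line width=2.2pt] (a)--(b) (z2)--(z3);
\end{tikzpicture}
\caption{The ear attached to a leaf edge $xy$ of $H_\ell$. The bold edges are marked in $G_{\ell+1}$. The four edges from $a$ and $b$ to the ear play the role of the ribs of~\cite{DR}.}
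\label{fig:ear}
\end{figure}

Remark~\ref{rem:clique} applies to $U$ in $H_\ell$, and to $H_\ell-\{a,b\}$ in $G_{\ell+1}-\{a,b\}$: in both cases each remaining component is attached to two adjacent vertices only.

\section{Basic properties of \texorpdfstring{$G_\ell$}{Gl}}\label{sec:prop}

\begin{lemma}\label{lem:ham}
The graph $G_\ell$ has $2^{2^\ell}$ leaf edges and a Hamiltonian cycle through all its marked edges.
\end{lemma}

\begin{proof}
This is true of $G_0$. Gluing squares the number of leaf edges, and adding ears preserves it. In the cycle of the upper copy, replace each leaf edge $e$ by the cycle of the corresponding lower copy minus $e$. This gives a Hamiltonian cycle of $H_\ell$ through its marked edges. Then replace each leaf edge $xy$ of $H_\ell$ by $xz_1\dots z_5y$ to get the required cycle of $G_{\ell+1}$.
\end{proof}

\begin{lemma}\label{lem:deg}
The vertices of $G_\ell$ can be ordered, starting with the two root vertices, so that each has at most two earlier neighbors. In particular $G_\ell$ is 2-degenerate.
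\end{lemma}

\begin{proof}
This is clear for $G_0$. For $H_\ell$, list the vertices of the upper copy and then the non-root vertices of each lower copy, each time following the order of $G_\ell$. For $G_{\ell+1}$, continue with each ear in the order $z_1,z_5,z_2,z_4,z_3$.
\end{proof}

\begin{lemma}\label{lem:four}
Every induced path of $G_\ell$ from a leaf vertex to a root vertex has length at most $4$.
\end{lemma}

\begin{proof}
In $G_0$ all induced paths have length at most 4. For $\ell\geq1$ the path starts at the vertex $z_2$ or $z_3$ of an ear. Being induced, it goes to its last vertex as soon as it meets a neighbor of that vertex. If it ends at $b$ then it has length at most 2, because $z_2$ and both neighbors of $z_3$ are adjacent to $b$. Suppose that it ends at $a$. Within three steps it leaves $\{z_2,z_3,z_4\}$ and reaches $z_1$, $z_5$ or $b$, all of which are adjacent to $a$.
\end{proof}

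\section{Bounding the induced paths of \texorpdfstring{$G_\ell$}{Gl}}\label{sec:short}

A path is \emph{clean} if it is induced and none of its internal vertices is a root vertex. For $0\leq\alpha\leq\beta$, give weight $w(v)=\alpha$ to each terminal $v$ and weight $w(v)=\beta$ to every other vertex $v$. We say that the graph is \emph{$(\alpha,\beta)$-short} if
\[
\len{Q}\leq w(u)+w(v)\qquad\text{for every clean path $Q$ with endpoints $u$ and $v$.}
\]
We examine the effect of each operation on $(\alpha,\beta)$.

\begin{lemma}\label{lem:glue}
If $G_\ell$ is $(\alpha,\beta)$-short, then $H_\ell$ is $(\alpha+4,\beta+2\alpha)$-short.
\end{lemma}

\begin{proof}
Let $w$ be the $(\alpha+4,\beta+2\alpha)$-weighting of $H_\ell$. For an upper or lower copy $F$, let $w_F$ be the $(\alpha,\beta)$-weighting of $F$ with respect to its own terminals. A terminal of $H_\ell$ that lies in $F$ is a terminal of $F$, so $w_F\leq w$ on $V(F)$.

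Let $Q$ be a clean path of $H_\ell$ from $u$ to $v$. If $Q$ avoids $U$, then it is a clean path of a lower copy and we are done. Otherwise let $u'$ and $v'$ be its first and last vertices in $U$. By Remark~\ref{rem:clique}, $u'Qv'$ is a clean path of $U$, so it has length at most $w_U(u')+w_U(v')$. By symmetry between $u$ and $v$, it suffices to show that
\[
\len{uQu'}+w_U(u')\leq w(u).
\]
This is clear if $u=u'$. Otherwise $uQu'$ is a clean path of a lower copy $F$, and $u'$ is both a root vertex of $F$ and a leaf vertex of $U$. Thus $w_F(u')=w_U(u')=\alpha$. If $u$ is a terminal of $H_\ell$, then it is a leaf vertex of $F$, and the left-hand side is at most $4+\alpha$ by Lemma~\ref{lem:four}. If not, the left-hand side is at most $(\beta+\alpha)+\alpha$, because $F$ is $(\alpha,\beta)$-short.
\end{proof}

\begin{lemma}\label{lem:ears}
If $H_\ell$ is $(\alpha,\beta)$-short, then $G_{\ell+1}$ is $(\alpha+6,\beta+6)$-short.
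\end{lemma}

\begin{proof}
Let $w_H$ and $w$ be the corresponding weightings of $H_\ell$ and $G_{\ell+1}$. The only terminals of $G_{\ell+1}$ in $H_\ell$ are the root vertices $a$ and $b$, so $w_H\leq w$ on $V(H_\ell)$.

Let $Q$ be a clean path of $G_{\ell+1}$ from $u$ to $v$. If no internal vertex of $Q$ is in $H_\ell$, then they all lie in one ear and $\len{Q}\leq6\leq w(u)$. Otherwise consider the first and the last internal vertices of $Q$ that are in $H_\ell$. The subpath between them avoids $a$ and $b$, so it lies in $H_\ell$ by Remark~\ref{rem:clique}. Extend it to a maximal subpath $u'Qv'$ of $Q$ contained in $H_\ell$. This is a clean path of $H_\ell$, so as before it suffices to show that
\[
\len{uQu'}+w_H(u')\leq w(u).
\]
This is clear if $u=u'$. Otherwise $u'$ is an internal vertex of $Q$, hence not a root vertex, and it has a neighbor in an ear. So it is a leaf vertex of $H_\ell$ and $w_H(u')=\alpha$. Moreover the internal vertices of $uQu'$ lie in one ear. The left-hand side is therefore at most $6+\alpha\leq w(u)$.
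\end{proof}

The main theorem, recalled below, follows by iterating these two lemmas.

\mainthm*

\begin{proof}
The 6-cycle $G_0$ is $(2,2)$-short. By Lemmas~\ref{lem:glue} and~\ref{lem:ears}, if $G_\ell$ is $(\alpha,\beta)$-short then $G_{\ell+1}$ is $(\alpha+10,\beta+2\alpha+6)$-short. Hence, by induction,
\[
G_\ell\ \text{ is }\ (10\ell+2,\ 10\ell^2+2)\text{-short for every $\ell\geq0$.}
\]
Let $\ell=\lceil\log\log n\rceil$. By Lemma~\ref{lem:ham}, deleting the two root vertices of $G_\ell$ leaves a graph that has a Hamiltonian path and at least $2^{2^\ell}\geq n$ vertices. Let $G$ be the subgraph induced by $n$ consecutive vertices of this path. Then $G$ has a Hamiltonian path, and it is 2-degenerate by Lemma~\ref{lem:deg}. Every induced path of $G$ is a clean path of $G_\ell$, so it has length at most $2(10\ell^2+2)$ and order at most $20\ell^2+5$.
\end{proof}

\section{The coloring numbers of \texorpdfstring{$G_\ell$}{Gl}}\label{sec:col}

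Fix an integer $r\geq1$. In a graph $G$ with a total order on its vertices, let $R_G(v)$ be the set of vertices $u<v$ that are joined to $v$ by a path of length at most $r$ whose internal vertices all come after $v$. Note that a shortest such path is induced. The \emph{$r$-coloring number} $\col_r(G)$ is the minimum of $\max_v|R_G(v)|$ over all total orders~\cite{KY}. As in~\cite{DR}, we do not count $v$ itself.

\colthm*

\begin{proof}
Since $\col_r$ does not increase when taking subgraphs, it is enough to bound $\col_r(G_\ell)$. We order $G_\ell$ and $H_\ell$ as in the proof of Lemma~\ref{lem:deg}. Let $d_G(v)$ be the minimum length of a path of $G$ from $v$ to a leaf vertex that uses no vertex earlier than $v$, or $\infty$ if there is no such path. We show by induction along $G=G_0,H_0,G_1,\dots$ that every vertex $v$ satisfies
\begin{equation}\label{eq:col}
|R_G(v)|\leq8+\min(r,d_G(v)).
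\end{equation}
This is trivial in $G_0$. It is also trivial for root vertices, so we assume that $v$ is not one.

Suppose that $G=H_\ell$, and let $F$ be the copy in which $v$ is a non-root vertex. If $F$ is a lower copy, then its root vertices precede $v$ and separate $v$ from $G-V(F)$. If $F=U$, then it contains all vertices earlier than $v$, and Remark~\ref{rem:clique} applies. In both cases $R_G(v)=R_F(v)$. Also, a path as in the definition of $d_G(v)$ has an initial segment in $F$ that ends at a leaf vertex of $F$. So $d_G(v)\geq d_F(v)$ and \eqref{eq:col} follows.

Suppose now that $G=G_{\ell+1}$ and write $H=H_\ell$. If $v$ lies in the ear attached to $xy$, then $R_G(v)$ can only contain $a,b,x,y$ and the four other vertices of the ear. So let $v\in V(H)$. A path from $v$ that avoids $a$ and $b$ can only enter an ear by an edge $xz_1$ or $yz_5$, hence $d_G(v)\geq d_H(v)+2$. We are thus done unless there is some $u\in R_G(v)\setminus R_H(v)$. Any such $u$ is in $H$, and an induced path witnessing $u\in R_G(v)$ has to visit an ear. By Remark~\ref{rem:clique} this path contains a root vertex, which can only be $u$. Furthermore it takes at least $d_H(v)+1$ steps to reach the ear and one more to reach $u$, so $r\geq d_H(v)+2$. Therefore
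\[
|R_G(v)|\leq|R_H(v)|+2\leq8+d_H(v)+2\leq8+\min(r,d_G(v)).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

The square in Theorem~\ref{th:main} comes from the term $2\alpha$ in Lemma~\ref{lem:glue}. It pays for a path that travels between two leaf vertices of the upper copy before entering a lower copy. All other losses are constant at each step.

Our argument does not recover the sharper bound of~\cite{CDR}, which together with Theorem~\ref{th:lower} gives, for $k\geq2$,
\[
\frac{\log\log n}{\log(k+1)}\ \leq\ f_k(n)\ =\ O(\log\log n\cdot\log\log\log n).
\]
As far as we know, the order of magnitude of $f_k$ is still undetermined. It would be interesting to know whether a recursion with more than two weights can match this upper bound, or remove its last factor.

\end{document}
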